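\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}

\begin{document}
\begin{center}
{\large Transversity and the Boer--Mulders distribution from pion-proton
Drell-Yan processes without a model of the pion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The chiral-odd asymmetries of the pion-proton Drell-Yan (DY) process determine
the transversity $h_1$ and the Boer--Mulders function $h_1^\perp$ only up to a
factor, which so far has been taken from models or from fragmentation data. It is
shown that this factor can be measured with pion beams and a proton target
alone. First, $\pi^--\pi^+$ differences of inclusive and neutron-tagged cross
sections give valence combinations of both functions in closed form, up to a
common sign. The formulas hold to all orders in $\alpha_s$ and for arbitrary sea
distributions. Second, the single spin asymmetry of longitudinal photons is
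calculated at lowest order for events without a pion remnant. Its transversity
term obeys a sum rule in which all unknown chiral-odd pion amplitudes are replaced
by the constant $m_\pi^2/(m_u+m_d)$. The sum rule fixes the sign of $h_1$ as
well as its size. The chiral-even term to be subtracted is calculated at small
$q_T/Q$ and leading colour.
\end{abstract}

Transversity is chiral-odd, so every measurement of it needs a second
chiral-odd quantity (see Ref.~\cite{review} for a review). In the DY process
$\pi p^\uparrow\to\mu^+\mu^-X$ this partner is the Boer--Mulders function of the
pion \cite{boer}, and no fragmentation function is involved. Sissakian,
Shevchenko, Nagaytsev, Denisov and Ivanov \cite{source} showed that, in the
parton model with valence $u$-quark dominance, two $q_T$-weighted asymmetries
give the ratio $h_{1u}^{\perp(1)}/h_{1u}$ in the proton. To separate the two
functions they assumed
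\begin{equation}
\frac{\bar h_{1u}^{\perp(1)}(x)|_{\pi^-}}{h_{1u}^{\perp(1)}(x)|_p}
=C_u\,\frac{\bar f_{1u}(x)|_{\pi^-}}{f_{1u}(x)|_p},\qquad C_u\simeq1 .
\label{cu}
\end{equation}

COMPASS has since measured the transversity asymmetry,
$A_T^{\sin(2\phi-\phi_S)}=-0.131\pm0.046\pm0.047$ \cite{compass}. Its analyses,
including those with QCD evolution, still take the pion function from a model
or relate it to the proton one \cite{bastami,liuma}. Other methods of
measuring $h_1$, including the recent proposals \cite{recent}, use a
nonperturbative chiral-odd quantity in the final state. Electron-positron data
give only products of two such quantities. The overall sign of $h_1$ is
therefore supplied by theory, and the present evidence for the sign reversal of
$h_1^\perp$ is stated relative to that choice \cite{peng}.

Here we give two ways of replacing Eq.~(\ref{cu}) by a measurement. The first,
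Eq.~(\ref{main1}), also removes the parton-model and valence approximations. The
second, Eq.~(\ref{main2}), also gives the sign.

We start from transverse momentum dependent (TMD) factorization
\cite{collins}, in the conventions of Ref.~\cite{bastami}. Put
$W_0=F_{UU}^1$, $W_1=-F_{UT}^{\sin(2\phi-\phi_S)}$ and
$W_2=F_{UU}^{\cos2\phi}$. At leading power in $q_T/Q$ and to all orders in
$\alpha_s$,
\begin{gather}
W_n=\frac{{\cal H}(Q)}{N_c}\sum_a e_a^2\int_0^\infty\frac{b\,db}{2\pi}\,
b^nJ_n(bq_T)\,G_n^a ,
\label{fact}\\
G_0^a=f_{1\pi}^{\bar a}\,f_1^a,\qquad
G_1^a=B_\pi^{\bar a}\,h_1^a,\qquad
G_2^a=B_\pi^{\bar a}\,B^a .
\nonumber
\end{gather}
The sum runs over quarks and antiquarks, and the hard factor ${\cal H}$ is common
to the three structure functions. The pion distributions depend on $(x_\pi,b)$
and the proton ones on $(x_p,b)$. The functions
$B_\pi=m_\pi\tilde h_{1\pi}^{\perp(1)}$ and $B=M_p\tilde h_1^{\perp(1)}$ are the
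Boer--Mulders functions in $b$ space. TMD evolution multiplies all these
distributions by the same factor, so their ratios at fixed $b$ do not depend on
$Q$.

We combine Bessel weighting \cite{bessel} with the difference of beam charges
familiar from flavour separation \cite{charge}:
\begin{equation}
\hat W_n=b^{-n}\int d^2{\bf q}_T\,J_n(bq_T)
\left[W_n^{\pi^-}-W_n^{\pi^+}\right],\qquad R_n=\frac{\hat W_n}{\hat W_0}.
\label{weight}
\end{equation}
By the orthogonality of Bessel functions this undoes the $b$ integral in
Eq.~(\ref{fact}).\footnote{One needs $b\gg1/Q$, so that the region $q_T\sim Q$
gives only power corrections.} Let $g$ be any of the distributions, and define
\[
g_\pi^v=g_{\pi^-}^{\bar u}-g_{\pi^-}^{u},\qquad
g^V=4(g^u-g^{\bar u})-(g^d-g^{\bar d}).
\]
By charge conjugation and isospin, $g_{\pi^-}^{\bar a}-g_{\pi^+}^{\bar a}$ equals
$g_\pi^v$ for $a=u,\bar d$, equals $-g_\pi^v$ for $a=\bar u,d$, and vanishes for
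the other flavours. Each flavour sum thus becomes a single product, with no sea
term neglected:
\begin{equation}
R_1=\frac{B_\pi^v}{f_{1\pi}^v}(x_\pi,b)\;\frac{h_1^V}{f_1^V}(x_p,b),\qquad
R_2=\frac{B_\pi^v}{f_{1\pi}^v}(x_\pi,b)\;\frac{B^V}{f_1^V}(x_p,b).
\label{r12}
\end{equation}
In particular $B^V/h_1^V=R_2/R_1$, which is the all-order form of the ratio found
in Ref.~\cite{source}.

No further inclusive leading-power $\pi N$ asymmetry can fix the normalization.
Multiply all $B_\pi^a$ by $\lambda(b)$ and divide all chiral-odd nucleon
distributions by $\lambda(b)$. Every structure function contains either one
factor of each kind or none, so it is unchanged. The evolution equations are
linear and are unchanged too. But $C_u$ is multiplied by $\lambda^2$, so such data
restrict it only through positivity inequalities.

This freedom is absent in pion-pion collisions, and a proton target provides
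them. Consider the unpolarized reactions
\begin{equation}
\pi^\mp p\to\mu^+\mu^-\,n\,X ,
\label{tag}
\end{equation}
where the neutron carries the fraction $1-\xi$ of the proton light-cone momentum
and $t=(P-P_n)^2$. The amplitude has a pole at $t=m_\pi^2$. Its residue is the
$pn\pi$ vertex times the on-shell amplitude of $\pi^\mp\pi^+\to\mu^+\mu^-X$
\cite{chew}.\footnote{The pion cloud was proposed in Ref.~\cite{peng} as a target
for measuring $h_{1\pi}^\perp$ in semi-inclusive deep inelastic scattering. There
it is multiplied by the Collins fragmentation function.} Hence
\begin{equation}
\lim_{t\to m_\pi^2}(t-m_\pi^2)^2\,
\frac{d\sigma(\pi^\mp p\to\mu^+\mu^-nX)}{d\xi\,dt}
={\cal N}(\xi)\,d\sigma(\pi^\mp\pi^+\to\mu^+\mu^-X),
\label{pole}
\end{equation}
where ${\cal N}$ depends neither on the beam charge nor on the lepton variables.
Other exchanges and the rescattering of the neutron do not contribute to this
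double pole.

Form the ratio $R_2$ for the events (\ref{tag}), using $P-P_n$ as the target
momentum in the definitions of ${\bf q}_T$, the angles and the momentum fractions.
Call its value at the pole $R_2^{\pi\pi}$. The factor ${\cal N}$ cancels in it.
For a $\pi^+$ target $g^V=5g_\pi^v$, so Eq.~(\ref{r12}) gives
\begin{equation}
R_2^{\pi\pi}(x_1,x_2,b)=\frac{B_\pi^v}{f_{1\pi}^v}(x_1,b)\;
\frac{B_\pi^v}{f_{1\pi}^v}(x_2,b).
\label{pipi}
\end{equation}
At $x_1=x_2=x_\pi$ this is a square, and
$B_\pi^v/f_{1\pi}^v=\varepsilon\sqrt{R_2^{\pi\pi}}$ with $\varepsilon=\pm1$.
Substituting in Eq.~(\ref{r12}), we obtain the first result:
\begin{equation}
\boxed{\;
\frac{h_1^V}{f_1^V}(x_p,b)=
\frac{\varepsilon\,R_1(x_\pi,x_p,b)}{\sqrt{R_2^{\pi\pi}(x_\pi,x_\pi,b)}},\qquad
\frac{B^V}{f_1^V}(x_p,b)=
\frac{\varepsilon\,R_2(x_\pi,x_p,b)}{\sqrt{R_2^{\pi\pi}(x_\pi,x_\pi,b)}}\;}
\label{main1}
\end{equation}
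By continuity, $\varepsilon$ is constant in any connected region where
$R_2^{\pi\pi}\ne0$.

The tagged sample is needed at only one value of $x_\pi$, and it may be taken at
a different $Q$ from the inclusive one. The right-hand sides of
Eq.~(\ref{main1}) must not depend on $x_\pi$, which tests the extrapolation. Up to
the mass convention in the moments, the role of $C_u$ is now played by the
measured ratio $R_2^{\pi\pi}(x,x,b)/R_2(x,x,b)$. Inclusive neutron data give the
same formulas with $u\leftrightarrow d$ and so separate the two valence flavours.
The collinear transversity follows from the known small-$b$ expansion
\cite{matching}.

The sign $\varepsilon$ requires a chiral-odd quantity whose sign is known. The
pion has one, because its pseudoscalar coupling to quarks is fixed by
\[
\mu_\pi=\frac{m_\pi^2}{m_u+m_d}>0 .
\]
This coupling enters when the whole pion takes part in the hard collision,
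\begin{equation}
\pi^-(p)+u(k)\to\gamma^*(q)+d(k'),\qquad k=xP .
\label{direct}
\end{equation}
In such ``direct'' events the lepton pair and the recoil jet carry all of the
beam momentum.

The mechanism (\ref{direct}) is due to Berger and Brodsky \cite{bb}. Its twist-2
amplitude has an imaginary part \cite{bbkm}, which was used in Ref.~\cite{bmt}
for a longitudinally polarized target. The idea of coupling $h_1$ to a chiral-odd
distribution amplitude (DA) of the beam was put forward for photons in
Ref.~\cite{pire}. The twist-3 pion DA was used for the exclusive DY process in
Ref.~\cite{gk}. Closest to what follows is Ref.~\cite{anikin}, where twist-2 and
twist-3 pion amplitudes combine with $h_1$ in a $q_T$-integrated $\sin2\theta$
asymmetry. That asymmetry contains a convolution of two unknown
transverse-momentum dependent amplitudes. We construct an observable from which
the unknown chiral-odd amplitudes drop out.

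We write $\bar a=1-a$ for any fraction $a$, and use
\begin{gather*}
\hat s=(p+k)^2,\quad \hat t=(p-q)^2,\quad \hat u=(p-k')^2,\\
z=\frac{Q^2}{2p\cdot q},\qquad y=-\frac{\hat u}{\hat s},\qquad
x_\pi=\frac{q\cdot P}{p\cdot P}.
\end{gather*}
Then $\bar x_\pi=-\hat t/\hat s=\bar z\bar y$, $q_T^2=\hat t\hat u/\hat s$ and
$\hat s=Q^2/z+q_T^2/\bar x_\pi$. Thus $x$, $y$ and $z$ are all fixed by the
momentum of the lepton pair.

Let $\theta$ be the angle between a lepton and the pion in the rest frame of the
pair. Integration over the lepton angles with the weight $2-5\cos^2\theta$
selects the cross section $\sigma_L$ for the photon polarization
$\epsilon_L=(2zp-q)/Q$. We define the single spin asymmetry $A_L$ by
\begin{equation}
d\sigma_L({\bf S}_T)=d\sigma_L(0)\left[1+A_L\,
{\bf S}_T\cdot(\hat{\bf p}\times\hat{\bf q}_T)\right].
\label{al}
\end{equation}
By current conservation $\epsilon_L$ may be replaced by a multiple of $p$, so the
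photon vertex becomes $\slashed p$. At the first nonvanishing power,
$A_L=A_L^h+A_L^{\rm even}$. The first term is of twist 3 in the pion and contains
$h_1$. The second is of twist 3 in the proton and is chiral-even.

Let $\tau$ be the momentum fraction of the $d$ quark in the pion, and let $r$ be
the light-like vector along which the quark fields are separated. Up to a common
factor, the two-particle matrix element through twist 3 is \cite{braun}
\begin{equation}
{\cal P}(\tau)=\varphi(\tau)\,\slashed p\gamma_5+\mu_\pi\gamma_5\,
\frac{\beta(\tau)\,\slashed p\slashed r+\beta(\bar\tau)\,\slashed r\slashed p}
{2p\cdot r}.
\label{proj}
\end{equation}
Here $\varphi(\tau)=\varphi(\bar\tau)$ is the twist-2 DA, and
$\beta=\varphi_p-\varphi_\sigma'/6$ is a combination of the usual twist-3 DAs that
vanishes linearly at $\tau=0$. Both integrate to one. The relative sign of the two
terms is fixed by the divergence of the axial current. Indeed,
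$\langle0|\bar u\gamma^\mu\gamma_5d|\pi^-\rangle=if_\pi p^\mu$ implies
$\langle0|\bar u\gamma_5d|\pi^-\rangle=-if_\pi\mu_\pi$, so the local matrix
element is proportional to $(\slashed p+\mu_\pi)\gamma_5$.

The shape of $\beta$ depends on the quark-antiquark-gluon component of the pion,
but its first moment does not. To see this, insert the covariant momentum of the
antiquark in the local operator. By Lorentz invariance and parity, the chiral-odd
part of the matrix element is
\[
{\cal P}_\alpha=\mu_\pi\gamma_5\left(c_1p_\alpha+c_2[\slashed p,\gamma_\alpha]\right).
\]
In the chiral limit the Dirac equations of the two fields read
${\cal P}_\alpha\gamma^\alpha=0$ and
$\gamma^\alpha(\mu_\pi\gamma_5p_\alpha-{\cal P}_\alpha)=0$. They give
$c_1+6c_2=0$ and $1-c_1+6c_2=0$, so $c_1=1/2$ and $c_2=-1/12$. Comparing
$r^\alpha{\cal P}_\alpha\slashed p$ with
$p\cdot r\int d\tau\,\bar\tau\,{\cal P}(\tau)\slashed p$, one gets
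\begin{equation}
\int_0^1d\tau\,\bar\tau\,\beta(\tau)=c_1+2c_2=\frac13 .
\label{moment}
\end{equation}

There are four one-gluon exchange graphs. In the order written below, the photon
is emitted by the incoming $u$, by the $\bar u$ of the pion, by the outgoing $d$,
and by the $d$ of the pion. Omitting common factors,
\begin{align}
{\cal M}=\int_0^1d\tau\;\bar u(k')\Bigg\{&
\frac{e_u}{\tau\hat u}\,\gamma^\nu{\cal P}
\left[\gamma_\nu\frac{\slashed k'\slashed p}{\hat u}
+\frac{\slashed p\slashed q}{D(\bar\tau)}\gamma_\nu\right]\nonumber\\
&+\frac{e_d}{\bar\tau\hat s}
\left[\frac{\slashed p\slashed k}{\hat s}\gamma^\nu
-\gamma^\nu\frac{\slashed q\slashed p}{D(\tau)}\right]{\cal P}\gamma_\nu
\Bigg\}u(k),
\label{graphs}
\end{align}
where $D(\tau)=(q-\tau p)^2+i0=2p\cdot q\,(z-\tau+i0)$.

The first and third graphs contain
\[
\gamma^\nu{\cal P}\gamma_\nu=2\varphi\,\slashed p\gamma_5
-2\mu_\pi[\beta(\tau)+\beta(\bar\tau)]\gamma_5 .
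\]
Its twist-3 part is removed by $\bar u(k')\slashed k'=0$ and $\slashed ku(k)=0$.
In the second and fourth graphs only twist 3 survives, since
${\cal P}\slashed p=\mu_\pi\beta(\tau)\gamma_5\slashed p$ and
$\slashed p{\cal P}=\mu_\pi\beta(\bar\tau)\slashed p\gamma_5$. Using
$\gamma^\nu\slashed p\slashed q\gamma_\nu=4p\cdot q$ and changing
$\tau\to\bar\tau$ in the $e_d$ terms, we find
\begin{gather}
{\cal M}=2\left(\frac{e_d}{\hat s}-\frac{e_u}{\hat u}\right)
\bar u(k')\left[F\slashed p+\mu_\pi I(z)\right]\gamma_5\,u(k),
\label{amp}\\
F=\int_0^1d\tau\,\frac{\varphi(\tau)}{\tau},\qquad
I(z)=\int_0^1d\tau\,\frac{\beta(\tau)}{\tau\,(\tau-\bar z+i0)} .
\nonumber
\end{gather}
Both integrals converge at the end points.

At twist 3 there are in general two more contributions. One is linear in the
relative transverse momentum of the quarks in the pion, and the other contains a
transverse constituent gluon. For our photon polarization both vanish. In both,
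${\cal P}$ is replaced by $\Gamma=\gamma_5\slashed p\slashed\eta$ with a transverse
vector $\eta$, and
\[
\Gamma\slashed p=\slashed p\,\Gamma=0,\qquad \gamma^\nu\Gamma\gamma_\nu=0 .
\]
The first identity removes all graphs built on the second and fourth terms of
Eq.~(\ref{graphs}). The second removes those built on the first and third terms,
unless the constituent gluon ends on the exchanged gluon.

In that remaining case take the chiral component $|p\rangle\langle p|$ of
$\Gamma$, in spinor-helicity notation. The other component follows by parity. In
the first graph the two quark currents are $j^\nu=[k'|\gamma^\nu|p\rangle$ and
$\langle p|\gamma^\nu\slashed k'\slashed p|k]\propto j^\nu$. All three gluon
momenta are combinations of $p$ and $k'$. Since $j\cdot j=j\cdot p=j\cdot k'=0$,
every term of the three-gluon vertex vanishes. The third graph is treated in the
same way with $k'\to k$. Thus Eq.~(\ref{amp}) is the complete lowest-order
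amplitude through pion twist 3, and no Wandzura--Wilczek approximation has been
made.\footnote{Its twist-2 part with $e_d=0$ is the longitudinal amplitude of
Ref.~\cite{bbkm}. The twist-3 amplitudes of the crossed, spacelike process
$\gamma^*q\to\pi q$ were calculated in another polarization basis in
Ref.~\cite{kpk}.}

We square the spinor factor of Eq.~(\ref{amp}) with the quark density matrix
$\frac12\slashed k(f_1+h_1\gamma_5\slashed S_T)$ and sum over the final spin. With
$\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$ one has
${\rm Tr}[\slashed k'\slashed p\slashed k\slashed S_T\gamma_5]
=2i\hat s\,{\bf S}_T\cdot(\hat{\bf p}\times{\bf q}_T)$, and the result is
\begin{equation}
\left(-\hat s\hat uF^2-\hat t\mu_\pi^2|I|^2\right)f_1
+2\mu_\pi F\,{\rm Im}\,I\;\hat s\,
{\bf S}_T\cdot(\hat{\bf p}\times{\bf q}_T)\,h_1 .
\label{square}
\end{equation}
The $\mu_\pi^2$ term is a power correction. Since
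${\rm Im}\,I=-\pi\beta(\bar z)/\bar z$ and $-\hat u=q_T^2/(\bar z\bar y)$,
\begin{equation}
A_L^h=-\frac{2\pi\mu_\pi\bar y}{F\,q_T}\;\beta(1-z)\;\frac{h_1(x)}{f_1(x)} .
\label{alh}
\end{equation}
The coupling $\alpha_s$, the decay constant and the colour factor have cancelled.

The channel $\pi^-\bar d\to\gamma^*\bar u$ is related to (\ref{direct}) by charge
conjugation and isospin, and has $e_u\leftrightarrow e_d$ in the prefactor. So
$f_1$ and $h_1$ in Eq.~(\ref{alh}) stand for the combinations
$(2-y)^2g^u+(1-2y)^2g^{\bar d}$. For a $\pi^+$ beam, quarks and antiquarks are
interchanged.

At fixed $x$ and $y$, changing the pair mass $Q^2=z\bar y\hat s$ scans the argument
of $\beta$. Eq.~(\ref{moment}) then gives the second result, the sum rule
\begin{equation}
\boxed{\;
\frac{h_1(x)}{f_1(x)}=-\frac{3F}{2\pi\bar y}\,\frac{m_u+m_d}{m_\pi^2}
\int_0^1dz\;z\,q_T\left(A_L-A_L^{\rm even}\right)\;}
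\label{main2}
\end{equation}
No unknown chiral-odd quantity is left on the right-hand side. The only pion input
besides $\mu_\pi$ is the positive chiral-even number $F$, which also normalizes
the $\gamma^*\gamma\to\pi^0$ form factor. The collinear expansion fails in narrow
strips near $z=0$ and $z=1$, where $Q$ or $q_T$ is small. But $z\beta(1-z)$
vanishes linearly at both ends, so omitting strips of width $\delta$ changes the
sum rule only by $O(\delta^2)$.

For $y\ll1$, the $\pi^--\pi^+$ difference of cross sections turns the left-hand
side of Eq.~(\ref{main2}) into $h_1^V/f_1^V$. This is the collinear limit of the
ratio in Eq.~(\ref{main1}). The sum rule therefore fixes $\varepsilon$, and with it
the signs of the proton and pion Boer--Mulders functions. It also checks the
magnitude independently.

It remains to find $A_L^{\rm even}$. We do this for $y\ll1$, which at fixed $z$
means $q_T\ll Q$, and at leading order in $1/N_c^2$. Choose the axes 1, 2, 3 along
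${\bf q}_T$, ${\bf S}_T$ and ${\bf p}$. For the gluon field of the proton we use
the gauge $p\cdot A=0$, with ${\bf A}_T=0$ in the far future and covariant momentum
$k+gA$.

There are two contributions. The first comes from the transverse momentum
${\bf k}_T$ of the quark. By Eqs.~(\ref{amp}) and (\ref{square}), the cross
section at small $y$ is proportional to
$1/|\hat u|\propto|{\bf q}_T-{\bf k}_T|^{-2}$, and the shift of $x$ is suppressed
by $y$. This gives the asymmetry $2\kappa/q_T$, where $\kappa=\langle k^1\rangle$ is
the Sivers shift measured in semi-inclusive deep inelastic scattering.

In the second contribution the proton supplies the amplitude with a quark
$(1-v)k$ and a transverse gluon $vk$. Attachments of this gluon to the pion
constituents have the relative colour factor $-1/(N_c^2-1)$ and are dropped. With
the twist-2 DA, the second and fourth graphs of Eq.~(\ref{graphs}) then still
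vanish. The third has no $1/\hat u$ pole and is suppressed by $y$. In the first
graph the gluon can end on the outgoing quark, on the exchanged gluon, or on the
internal quark.

For positive quark helicity these three attachments multiply the integrand of
the first graph by $r_+\,g(A^1+iA^2)+r_-\,g(A^1-iA^2)$. With the exchanged gluon in
the Feynman gauge, and in the order just listed,
\begin{align}
q_Tr_+&=\frac{\tau y^2(y-v)}{v\Delta_1\Delta_2}
+\frac{\bar x_\pi y^2}{\Delta_1\Delta_2}-\frac{\bar x_\pi y}{\Delta_1}
=\frac yv-\frac y{\Delta_1},\nonumber\\
q_Tr_-&=\frac{\tau y(y-v)^2}{v\Delta_1\Delta_2}
+\frac{\bar x_\pi(y-v)^2}{\Delta_1\Delta_2}-\frac{\bar x_\pi(y-v)}{\Delta_1}
=\frac yv+\frac{v\bar x_\pi}{\bar\tau}
\left(\frac1{\Delta_2}-\frac{\tau}{\Delta_1}\right).
\label{rpm}
\end{align}
Here $1/v$ means $1/(v-i0)$, and
\[
\Delta_1=vx_\pi-y+i0,\qquad \Delta_2=v(\tau-\bar x_\pi)-\tau y+i0
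\]
are the quark and gluon virtualities in units of $\hat s$.\footnote{For
$\hat s=1$ the spinor products needed are $\langle pk\rangle=[kp]=1$,
$\langle pk'\rangle=[k'p]=\sqrt y$ and
$\langle kk'\rangle=[k'k]=\sqrt{\bar x_\pi}$. As a check, at $v\to0$ the finite
parts of Eq.~(\ref{rpm}) reduce to $g(A^1+iA^2)/q_T$. This completes the kinematic
term $(k^1+ik^2)/q_T$ of the amplitude to the covariant momentum, as gauge
invariance requires.}

Let $\langle\ldots\rangle$ denote insertion in the operator that defines $f_1(x)$,
divided by $f_1(x)$. Expressing $A$ through the field strength and summing over the
quark helicity, one has for the gluon mode $v$
\[
\left\langle g(A^1\pm i\gamma_5A^2)(v)\right\rangle=\frac{i\,\Theta_\pm(v)}{v-i0}.
\]
The real functions $\Theta_\pm$ defined in this way are proportional to the sum and
the difference of the Qiu--Sterman function and its axial partner \cite{qs}. The
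latter vanishes at $v=0$. Time reversal gives
${\rm Re}\langle k^1+gA^1\rangle=0$, that is, $\pi\Theta_\pm(0)=\kappa$. The sum of the
two contributions is
\[
A_L^{\rm even}=\frac{2\kappa}{q_T}-\frac2F\int_0^1d\tau\,\frac{\varphi(\tau)}{\tau}\;
{\rm Im}\int\frac{dv}{v-i0}\left(r_+\Theta_++r_-\Theta_-\right).
\]

Only the poles contribute. The terms $y/v$ give $O(y)$. The poles of the remaining
$r_+$ term, at $v=0$ and $v=y/x_\pi\to0$, give $-4\kappa/q_T$. The pole
$\Delta_1=0$ of $r_-$ gives $-2\kappa\bar x_\pi/(x_\pi q_T)$, where
$\int d\tau\,\varphi/\bar\tau=F$ was used. Adding the pole $\Delta_2=0$ and putting
$x_\pi\simeq z$, we obtain
\begin{equation}
q_TA_L^{\rm even}=-\frac{2\kappa}{z}+\frac{2\pi\bar z}{F}\int_0^1d\tau\,
\frac{\varphi(\tau)}{\tau\bar\tau\,|\tau-\bar z|}\;
\Theta_-\!\left(\frac{\tau y}{\tau-\bar z}\right).
\label{even}
\end{equation}
The integral converges at $\tau=\bar z$ because $\Theta_-$ has bounded support.
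All the inputs of Eq.~(\ref{even}) are chiral-even, so they are not affected by the
rescaling $\lambda$. The proton functions are already the subject of global fits
\cite{twist3}.

To see the scales involved, take a 190 GeV beam, for which $s\simeq357$ GeV$^2$.
In the tagged process, $\xi=0.2$ and $x_1=x_2=0.55$ correspond to $Q\simeq4.6$ GeV,
and valence quarks annihilate on valence antiquarks. The physical region ends at
$t=-\xi^2M_p^2/(1-\xi)\simeq-0.044$ GeV$^2$, while the pole lies at $+0.019$
GeV$^2$.

For the direct process take $\mu_\pi\simeq2.6$ GeV at the scale 2 GeV \cite{kpk}.
For this estimate only, use the asymptotic shapes $\varphi=6\tau\bar\tau$ and
$\beta=2\tau$. Then $F=3$, $I=2[\ln(z/\bar z)-i\pi]$, and
\begin{equation}
A_L^h=-\frac{4\pi}{3}\,\frac{\mu_\pi(1-x_\pi)}{q_T}\,\frac{h_1}{f_1}.
\end{equation}
At $Q=5$ GeV, $x_\pi=0.9$ and $q_T=2$ GeV, which means $x\simeq0.2$, this is
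$-0.54\,h_1/f_1$. The $\mu_\pi^2$ term of Eq.~(\ref{square}) is a 9\% correction
there. At small $y$, the transversity term contributes about
$-1.8\,(h_1/f_1)$ GeV to the integral in Eq.~(\ref{main2}). The subtraction is of
order $\kappa\ln(1/y)$, with $|\kappa|$ of order 0.1 GeV or less.

The two results do not have the same status. Eq.~(\ref{main1}) follows from
leading-power TMD factorization, charge conjugation, isospin and the factorization
of a pole residue. In practice it requires the detection of a slow neutron and an
extrapolation in $t$. Eq.~(\ref{main2}) is of lowest order in $\alpha_s$. Like
Refs.~\cite{bb,bbkm,bmt}, it assumes collinear factorization for the direct
process, which has not been proved. Eq.~(\ref{even}) omits terms suppressed by $y$
or by $1/N_c^2$, and the latter can depend logarithmically on how a soft pion
remnant is vetoed. Near $z=1/2$ and at small $y$, the $\mu_\pi^2$ term has the
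relative size $(2.7\ {\rm GeV}/q_T)^2$. It dilutes the asymmetry without changing
its sign, but a precise use of the sum rule needs energies above those of COMPASS.
No simulation of event rates or acceptances has been made.

To summarize, the extraction of $h_1$ and $h_1^\perp$ from pion-proton DY processes
needs neither the hypothesis (\ref{cu}) nor a fragmentation function. Charge
differences and the pion pole give the valence combinations of both functions,
Eq.~(\ref{main1}), to all orders in $\alpha_s$ and up to a common sign. The spin
asymmetry of longitudinal photons in direct events gives that sign and a second
determination of the magnitude, Eq.~(\ref{main2}), normalized by
$m_\pi^2/(m_u+m_d)$.

\begin{thebibliography}{99}
\bibitem{review} V. Barone, A. Drago, P.G. Ratcliffe, Phys. Rep. {\bf 359}, 1
(2002).
\bibitem{boer} D. Boer, Phys. Rev. D {\bf 60}, 014012 (1999).
\bibitem{source} A. Sissakian, O. Shevchenko, A. Nagaytsev, O. Denisov,
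O. Ivanov, hep-ph/0512095.
\bibitem{compass} G.D. Alexeev et al. (COMPASS), Phys. Rev. Lett. {\bf 133},
071902 (2024).
\bibitem{bastami} S. Bastami, L. Gamberg, B. Parsamyan, B. Pasquini, A. Prokudin,
P. Schweitzer, JHEP {\bf 02}, 166 (2021), Eqs.~(2.8)--(2.13).
\bibitem{liuma} X. Liu, B.-Q. Ma, arXiv:2111.02766.
\bibitem{recent} Z.-B. Kang, A. Metz, D. Pitonyak, C. Zhang, arXiv:2604.28131;
W. Li, X. Liu, D.Y. Shao, arXiv:2607.16392.
\bibitem{peng} J.-C. Peng, M.-X. Liu, G. Xu, arXiv:2512.12955.
\bibitem{collins} J. Collins, {\it Foundations of Perturbative QCD} (Cambridge
University Press, 2011); S. Arnold, A. Metz, M. Schlegel, Phys. Rev. D {\bf 79},
034005 (2009).
\bibitem{bessel} D. Boer, L. Gamberg, B. Musch, A. Prokudin, JHEP {\bf 10}, 021
(2011).
\bibitem{charge} J.T. Londergan, G.Q. Liu, E.N. Rodionov, A.W. Thomas, Phys. Lett.
B {\bf 361}, 110 (1995). For the Boer--Mulders function see Z. Lu, B.-Q. Ma,
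I. Schmidt, Phys. Lett. B {\bf 639}, 494 (2006).
\bibitem{chew} G.F. Chew, F.E. Low, Phys. Rev. {\bf 113}, 1640 (1959);
J.D. Sullivan, Phys. Rev. D {\bf 5}, 1732 (1972).
\bibitem{matching} D. Gutierrez-Reyes, I. Scimemi, A. Vladimirov, JHEP {\bf 07},
172 (2018).
\bibitem{bb} E.L. Berger, S.J. Brodsky, Phys. Rev. Lett. {\bf 42}, 940 (1979).
\bibitem{bbkm} A. Brandenburg, S.J. Brodsky, V.V. Khoze, D. M\"uller, Phys. Rev.
Lett. {\bf 73}, 939 (1994).
\bibitem{bmt} A. Brandenburg, D. M\"uller, O.V. Teryaev, Phys. Rev. D {\bf 53},
6180 (1996).
\bibitem{pire} B. Pire, L. Szymanowski, Phys. Rev. Lett. {\bf 103}, 072002 (2009).
\bibitem{gk} S.V. Goloskokov, P. Kroll, Phys. Lett. B {\bf 748}, 323 (2015).
\bibitem{anikin} I.V. Anikin, L. Szymanowski, O.V. Teryaev, N. Volchanskiy, Phys.
Rev. D {\bf 95}, 111501 (2017); arXiv:1710.05966.
\bibitem{braun} V.M. Braun, I.E. Filyanov, Z. Phys. C {\bf 48}, 239 (1990).
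\bibitem{kpk} P. Kroll, K. Passek-Kumeri\v{c}ki, arXiv:2107.04544.
\bibitem{qs} J. Qiu, G. Sterman, Phys. Rev. Lett. {\bf 67}, 2264 (1991); D. Boer,
P.J. Mulders, F. Pijlman, Nucl. Phys. B {\bf 667}, 201 (2003).
\bibitem{twist3} G. Portela, A. Vladimirov, arXiv:2607.01866.
\end{thebibliography}
\end{document}
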